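\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\f}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Leb}{\operatorname{Leb}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The unfolding of a sliding Shilnikov orbit]
{Periodic orbits and attractors in the unfolding\\ of a sliding Shilnikov orbit}
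\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34A36, 37C29, 37E05, 37G20}
\keywords{Filippov systems, sliding Shilnikov orbits, sliding periodic orbits, homoclinic bifurcations, Collet--Eckmann maps}

\begin{abstract}
Novaes and Teixeira proved that, when a sliding Shilnikov orbit of a $3$D Filippov system is split by a parameter $\mu$, the number of nearby sliding $1$-periodic orbits tends to infinity as $\mu\to0$. We determine this number in every dimension $n\geq3$. It equals $\frac{\omega}{\pi\lambda}\log\frac1{|\mu|}+O(1)$, where $\lambda\pm i\omega$ are the leading eigenvalues of the pseudo saddle-focus. For $n=3$ we also count the $m$-periodic orbits, uniformly in $m$, and we prove that at most one periodic orbit fails to be repelling for the return map. The parameters in $(-\delta,\delta)$ for which the return map is not uniformly expanding form a set of measure comparable to $\delta^3$. We obtain exact asymptotics for this set and show that it is shared, in asymptotically universal proportions, between stable periodic orbits and chaotic attractors. The results are applied to a piecewise linear family.
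\end{abstract}

\maketitle

\noindent{\bf
A sliding Shilnikov orbit is a loop of a discontinuous differential system. It spirals away from an equilibrium inside the switching surface, takes off, and lands back on that equilibrium. Such loops are known to produce chaos, but the chaotic set of the return map is a repeller, which a typical trajectory eventually leaves. Here we describe what happens when the loop is broken. We count the periodic orbits that survive and, in dimension three, we show that attractors appear, both periodic and chaotic. We also compute how much of the parameter line each kind occupies.}

\section{Introduction}

A homoclinic orbit to a saddle-focus of a smooth vector field is accumulated by periodic orbits when the complex eigenvalues are the closest to the imaginary axis. This is Shilnikov's Theorem \cite{S1,S3}. When the connection is split, the simplest periodic orbits lie on a curve that oscillates around the homoclinic parameter \cite{GKN,GSp}. The rest of the unfolding is very intricate. In the dissipative case, for instance, one finds strange attractors and infinitely many coexisting stable periodic orbits \cite{Ho,OS}.

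Trajectories of a Filippov system \cite{F} may slide along the switching surface, and this allows new kinds of connection. Glendinning \cite{Gl} studied loops with a sliding segment that are homoclinic to an ordinary saddle-focus. Novaes and Teixeira \cite{NT} introduced the {\it sliding Shilnikov orbit}, which is homoclinic to a focus of the sliding vector field. Their main result \cite[Theorem B]{NT} concerns a family $Z_\mu$ in $\R^3$ that splits such an orbit at $\mu=0$. It says that $Z_0$ has infinitely many sliding $1$-periodic orbits near the loop, and that $Z_\mu$ has at least $N(\mu)$ of them, with $N(\mu)\to\infty$ as $\mu\to0$. It gives no rate, no upper bound and no information on stability. Higher dimensions are proposed there as a topic for research.

Later work has described $Z_0$ in detail. Novaes, Ponce and Var\~ao \cite{NPV} found Bernoulli shifts with arbitrarily many symbols in the first return map; each such shift survives a small perturbation. Cunha, Novaes and Ponce showed that the local invariant set has zero Lebesgue measure and Hausdorff dimension in $(0,1)$ \cite{CNP1}. They then showed that it carries a conformal measure and that its dynamics is the full shift on countably many symbols \cite{CNP2}. Cunha and da Silva \cite{CdS} proved analogous results for sliding Bykov cycles, and a sliding Shilnikov orbit was found in a predator-prey model in \cite{CNG}. All these papers are three-dimensional, and the invariant sets that they construct are expanding. For $\mu\neq0$, however, the return map can have a critical point, so expanding sets give only part of the dynamics.

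This paper has two goals. The first is a sharp form of \cite[Theorem B]{NT} in every dimension. We give the number of $1$-periodic orbits and locate the parameters at which it changes (Theorem \ref{tA}). The second is to account for the critical point when $n=3$. We count the periodic orbits of all periods and show that stable ones never coexist, in contrast with the smooth case (Theorem \ref{tB}). We then prove that stable periodic orbits and chaotic attractors do occur, and we find the asymptotic measure of the corresponding parameters (Theorem \ref{tC}). We work with $C^\infty$ families, which is more regularity than \cite{NT} requires.

Section \ref{sp} fixes the setting. The results are stated in Section \ref{mr} and proved in Section \ref{proof}. Section \ref{lm} treats a piecewise linear family, and Section \ref{cfd} lists some open questions.

\section{Sliding Shilnikov orbits and their return maps}\label{sp}

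Throughout, smooth means $C^\infty$. Let $h$ be a smooth function on an open subset of $\R^n$, $n\geq3$, with $0$ as a regular value, and let $\Sigma=h^{-1}(0)$. Given smooth vector fields $X$ and $Y$, the Filippov system $Z=(X,Y)$ equals $X$ on $\{h>0\}$ and $Y$ on $\{h<0\}$. Write $Xh=\langle\nabla h,X\rangle$. Trajectories cross $\Sigma$ where $Xh\cdot Yh>0$. On the {\it sliding region} $\Sigma^s=\Sigma\cap\{Xh<0<Yh\}$ they follow the {\it sliding vector field}
\[
\widetilde Z=\frac{Yh\,X-Xh\,Y}{Yh-Xh},
\]
whose flow we denote by $\f^t$.

A point $q\in\Sigma$ is a {\it visible fold-regular point} if $Xh(q)=0$, $X^2h(q)>0$ and $Yh(q)>0$. Near $q$, the boundary of $\Sigma^s$ is an $(n-2)$-dimensional manifold $\ell$ of such points. The field $\widetilde Z$ extends smoothly across $\ell$ and equals $X$ on $\ell$, so it is transverse to $\ell$. A sliding trajectory that reaches $\ell$ leaves $\Sigma$ along $X$.

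\begin{definition}\label{defshil}
A {\it sliding Shilnikov orbit} is a loop $\G$ through a zero $p\in\Sigma^s$ of $\widetilde Z$ and a visible fold-regular point $q$ such that:
\begin{itemize}
\item[$(i)$] $D\widetilde Z(p)$ has simple eigenvalues $\la\pm i\om$ with $\la,\om>0$, and its other eigenvalues have real part greater than $\la$;
\item[$(ii)$] $\f^{-t}(q)\in\Sigma^s$ for $t>0$, and $\f^{-t}(q)\to p$ as $t\to\infty$;
\item[$(iii)$] the forward trajectory of $q$ reaches $p$ in finite time and, on the way, meets $\Sigma$ only at crossing points.
\end{itemize}
\end{definition}

For $n=3$ this is the definition of \cite{NT}. The case of an escaping region reduces to this one by reversing time. We set
\[
\ka=\om/\la.
\]

The manifold $\ell$ lies in the hypersurface $\{Xh=0\}$, which is transverse to $X$ at $q$. Hence the trajectories close to the arc in $(iii)$ carry a neighborhood of $q$ in $\ell$ diffeomorphically onto a hypersurface $\nu$ of $\Sigma^s$ through $p$. We call $\G$ {\it nondegenerate} if $q$ is not on the $(n-3)$-dimensional strong unstable manifold of $p$ and the eigenplane of $\la\pm i\om$ is not contained in $T_p\nu$. Both conditions are automatic when $n=3$.

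Let $Z_\mu$ be a smooth family such that $Z_0$ has the orbit $\G$. The objects above have smooth continuations $p_\mu$, $\ell_\mu$, $\nu_\mu$, $\f_\mu^t$. The family is a {\it splitting} of $\G$ if the signed distance from $p_\mu$ to $\nu_\mu$ has nonzero derivative at $\mu=0$.

Parametrize $\ell_\mu$ smoothly by $q_\mu(x)$, $x\in\R^{n-2}$, with $q_0(0)=q$. For $n=3$ we use the parametrization given in Section \ref{pB}. Let $\theta_\mu(x)\in\nu_\mu$ be the landing point of $q_\mu(x)$, and let $I=\{|x|\leq\e\}$. For $x,y\in I$ we write $P_\mu(x)=y$ if the sliding trajectory of $\theta_\mu(x)$ leaves $\Sigma^s$ at $q_\mu(y)$. This defines the {\it return map}
\[
P_\mu:\CD_\mu\subset I\longrightarrow I.
\]
Let $\Lambda_\mu$ be the set of points at which all iterates of $P_\mu$ are defined. A cycle of $P_\mu$ of least period $m$ corresponds to a {\it sliding $m$-periodic orbit} of $Z_\mu$, and $N_m(\mu)$ denotes the number of these cycles. A cycle is {\it repelling} if all its multipliers have modulus greater than one. An invariant set is {\it uniformly expanding} if, on it, the derivative of some iterate of $P_\mu$ expands all vectors by a factor of at least two.

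Finally, we call $\e$ {\it admissible} if $\CD_0\cap\p I=\emptyset$. This prevents orbits from being gained or lost through $\p I$. We show in Section \ref{pA} that there are arbitrarily small admissible $\e$.

\section{Main results}\label{mr}

In the three theorems below, $Z_\mu$ is a splitting of a nondegenerate sliding Shilnikov orbit $\G$, the number $\e$ is admissible and sufficiently small, and $|\mu|$ is sufficiently small in terms of $\e$. The first theorem holds in every dimension.

\begin{mtheorem}\label{tA}
Let $n\geq3$.
\begin{itemize}
\item[$(a)$] The set $\Lambda_0$ is uniformly expanding, and $P_0|_{\Lambda_0}$ is topologically conjugate to the shift on $\N^\N$.
\item[$(b)$] There are integers $N_\pm$ and a sequence $\mu_k=(-1)^k(A+o(1))e^{-k\pi/\ka}$, $A>0$, such that, for $\pm\mu>0$,
\[
N_1(\mu)=N_\pm+2\,\#\{k:\mu_k/\mu>1\}+\#\{k:\mu_k=\mu\}.
\]
In particular,
\begin{equation}\label{loglaw}
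N_1(\mu)=\frac{\om}{\pi\la}\log\frac1{|\mu|}+O(1).
\end{equation}
Formula \eqref{loglaw} also holds for the number of sliding $1$-periodic orbits in any fixed, sufficiently small neighborhood $G\subset\R^n$ of $\G$.
\item[$(c)$] For $\mu\neq0$, all but at most two fixed points of $P_\mu$ lie in a compact uniformly expanding set on which $P_\mu$ is conjugate to a full one-sided shift with at least $N_1(\mu)-2$ symbols.
\end{itemize}
\end{mtheorem}

The proof is in Section \ref{pA}. For $n=3$, statement $(a)$ is due to Cunha, Novaes and Ponce \cite{CNP1,CNP2}.

In dimension three we control all the periodic orbits at once.

\begin{mtheorem}\label{tB}
Let $n=3$ and $\mu\neq0$.
\begin{itemize}
\item[$(a)$] The map $P_\mu$ has at most one critical point. Among its cycles of all periods, at most one is not repelling, and the critical orbit converges to that cycle.
\item[$(b)$] For every $m\geq1$ we have $(N_1(\mu)-3)^m\leq mN_m(\mu)\leq(N_1(\mu)+4)^m$. Hence, uniformly in $m$,
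\[
N_m(\mu)=\frac1m\Big(\frac{\om}{\pi\la}\log\frac1{|\mu|}+O(1)\Big)^m.
\]
\item[$(c)$] If $\Lambda_\mu$ contains no critical point, then it is uniformly expanding and has zero Lebesgue measure.
\end{itemize}
\end{mtheorem}

The proof is in Section \ref{pB}.

Our last theorem measures the parameters not covered by Theorem \ref{tB}$(c)$. By a {\it Collet--Eckmann map} we mean a smooth map $f$ of a compact interval into its interior, with a single critical point $z_*$, which is interior and nondegenerate, such that $|(f^j)'(f(z_*))|$ grows exponentially with $j$. Define
\begin{align*}
\CE&=\{\mu\neq0:\ \Lambda_\mu\text{ is not uniformly expanding}\},\\
\CS&=\{\mu\neq0:\ P_\mu\text{ has a hyperbolic attracting cycle}\},\\
\CC&=\{\mu\neq0:\ \text{some iterate of $P_\mu$ restricts to a Collet--Eckmann map}\}.
\end{align*}
By Theorem \ref{tB}$(a)$, $\CS$ and $\CC$ are disjoint subsets of $\CE$. Let $\sigma$ be the Lebesgue measure of the set of $a\in(-1/4,2)$ for which $Q_a(z)=a-z^2$ has a hyperbolic attracting cycle. Then $\sigma>0$, and $\sigma<9/4$ by Jakobson's Theorem \cite{J}.

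\begin{mtheorem}\label{tC}
Let $n=3$. There are a constant $K\in(0,\infty)$ and, for large $k$, disjoint intervals $W_k\ni\mu_k$ that cover $\CE$ near $0$ and satisfy
\[
\frac{\Leb(\CE\cap W_k)}{|\mu_k|^3}\to\frac94K,\qquad
\frac{\Leb(\CS\cap W_k)}{|\mu_k|^3}\to\sigma K,\qquad
\frac{\Leb(\CC\cap W_k)}{|\mu_k|^3}\to\Big(\frac94-\sigma\Big)K.
\]
In particular, for small $\de>0$, each of $\CE$, $\CS$, $\CC$ meets each of $(-\de,0)$ and $(0,\de)$ in a set whose measure lies between two positive constant multiples of $\de^3$.
\end{mtheorem}

The proof is in Section \ref{pC}, where $K$ is given by the series \eqref{K}.

\begin{remark}
For $\mu\in\CS$, the system $Z_\mu$ has an asymptotically stable sliding periodic orbit, because nearby trajectories fall onto $\Sigma^s$ in finite time. For $\mu\in\CC$, it has a chaotic attractor. Indeed, by Section \ref{pB} the Collet--Eckmann map has negative Schwarzian derivative in a suitable coordinate, so it has an absolutely continuous invariant probability measure \cite{NvS}. The share of $\CS$ in $\CE\cap W_k$ tends to $4\sigma/9$, a number that does not depend on the system.
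\end{remark}

\section{Proofs of the main results}\label{proof}

We begin with an expansion of the sliding flow, of the kind used in the smooth theory since \cite{S3}. Fix coordinates on $\Sigma$ near $p$ that depend smoothly on $\mu$. Let $\alpha(\mu)=\la(\mu)+i\om(\mu)$ be the continuation of $\la+i\om$, with a smooth eigenvector $\mathbf e(\mu)$. Choose $\la'<\la<\beta<2\la'$ with $\beta$ smaller than the real parts of the other eigenvalues.

\begin{lemma}\label{expansion}
On the open set of pairs $(\xi,\mu)$ with $\mu$ small and $\f_\mu^{-t}(\xi)\to p_\mu$, there is a smooth complex function $\zeta_\mu(\xi)$ such that $\zeta_\mu\circ\f_\mu^{-t}=e^{-\alpha t}\zeta_\mu$ and, as $t\to\infty$,
\[
\f_\mu^{-t}(\xi)=p_\mu+\re\big(e^{-\alpha t}\zeta_\mu(\xi)\,\mathbf e\big)+O(e^{-\beta t}).
\]
The estimate of the remainder is locally uniform and holds for all its derivatives in $(t,\xi,\mu)$. If $n=3$, then $\zeta_\mu$ is an injective local diffeomorphism.
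\end{lemma}

\begin{proof}
After flowing for a fixed time, we may assume that $\xi$ is close to $p$. The function $u(t)=\f_\mu^{-t}(\xi)-p_\mu$ solves $\dot u=-A_\mu u+R(u,\mu)$, where $R=\sum u_iu_jR_{ij}(u,\mu)$ with $R_{ij}$ smooth. In a suitable norm, this equation and its variational equation contract at a rate $\la''\in(\la',\la)$. A derivative of $u$ of order $j$ in $(\xi,\mu)$ solves the variational equation with a forcing term, each summand of which is $O(|u|)$ or has a lower derivative of $u$ as a factor. By induction, this derivative is $O((1+t)^je^{-\la''t})$. So $u$ and all its derivatives are $O(e^{-\la't})$, while $R(u(t),\mu)$ and all its derivatives are $O(e^{-2\la't})$.

Write $u=\re((Lu)\mathbf e)+u^*$, where $L$ is a complex-valued linear form with $LA_\mu=\alpha L$ and $u^*$ lies in the spectral subspace of the other eigenvalues. Variation of constants gives $u^*=O(e^{-\beta t})$. It also shows that
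\[
\zeta_\mu(\xi):=\lim_{t\to\infty}e^{\alpha t}Lu(t)=Lu(0)+\int_0^\infty e^{\alpha s}LR\,ds
\]
exists, and that $Lu(t)-e^{-\alpha t}\zeta_\mu(\xi)=-\int_t^\infty e^{\alpha(s-t)}LR\,ds=O(e^{-\beta t})$. Differentiating these formulas only produces polynomial factors, which the strict inequalities between the exponents absorb. The identity $\zeta_\mu\circ\f_\mu^{-t}=e^{-\alpha t}\zeta_\mu$ follows from the definition as a limit. For $n=3$, the derivative $D\zeta_\mu(p_\mu)=L$ is invertible, and the last assertion follows by flowing backward into a neighborhood of $p_\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{tA}}\label{pA}

Choose the coordinates in $\R^{n-2}\times\R$ so that $\theta_\mu(x)=(x,0)$. Since the family is a splitting, we can multiply the last coordinate by a smooth nonvanishing function of $\mu$ and obtain $p_\mu=(x_\mu,-\mu)$, with $x_0=0$. Write $\f_\mu^{-t}(q_\mu(y))=p_\mu+(U,V)(t,y,\mu)$. For $x,y\in I$, we have $P_\mu(x)=y$ if and only if
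\begin{equation}\label{cross}
x=x_\mu+U(t,y,\mu),\qquad \mu=V(t,y,\mu)
\end{equation}
for some $t$. This $t$ is the sliding time, so it is determined by $x$. It exceeds any prescribed number when $\e$ and $\mu$ are small. We may therefore restrict attention to $t\geq T_0$, with $T_0$ large and independent of $\e$. By Lemma \ref{expansion},
\begin{equation}\label{V}
V(t,y,\mu)=\re\big(B(y,\mu)e^{-\alpha(\mu)t}\big)+O(e^{-\beta t}),
\end{equation}
where $B$ is the product of $\zeta_\mu(q_\mu(y))$ and the last component of $\mathbf e$. The two nondegeneracy conditions give $B(0,0)\neq0$.

\smallskip
\noindent{\it Step 1: inverse branches.} As in \cite{NT}, we construct inverse branches of the return map. By \eqref{V}, the critical points $s_k(y,\mu)$ of $t\mapsto V$ are nondegenerate and their spacing is close to $\pi/\om$. The ratios $V_{k+1}/V_k$ of the critical values are close to $-e^{-\pi/\ka}$. Moreover, uniformly in $k$ and $y\in I$,
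\[
s_k(y,\mu)=s_k(0,\mu)+O(\e),\qquad V_k(y,\mu)=V_k(0,\mu)(1+O(\e)).
\]
Fix a small $\eta>0$, depending only on $\la$ and $\om$, and call $k$ {\it exceptional} if $|\mu/V_k(0,\mu)-1|\leq2\eta$. For each $\mu$ there is at most one exceptional index, and for $\mu=0$ there is none. For small $\e$ and all $y\in I$, the quantity $|\mu/V_k(y,\mu)-1|$ is at most $3\eta$ if $k$ is exceptional, and at least $\eta$ otherwise.

Suppose that neither $k$ nor $k+1$ is exceptional. Since $I$ is connected, the equation $V=\mu$ either has no solution in $[s_k,s_{k+1}]$ for any $y\in I$, or has exactly one solution $t_k(y)$ for every $y\in I$. In the second case, the distance from $t_k(y)$ to $s_k$ and $s_{k+1}$ is bounded below in terms of $\eta$. Thus $|\p_tV|\geq C^{-1}e^{-\la(\mu)t}$ at $t_k(y)$. The first derivatives of $U$ and $V$ in $(t,y)$ are $O(e^{-\la(\mu)t})$. Hence $Dt_k$ is bounded, and
\[
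\psi_k(y)=x_\mu+U(t_k(y),y,\mu)
\]
satisfies $\|D\psi_k\|\leq Ce^{-\la(\mu)s_k}$. For $T_0$ large we get
\begin{equation}\label{sum}
\sum_k\sup_I\|D\psi_k\|\leq\frac12 .
\end{equation}

\smallskip
\noindent{\it Step 2: admissible radii.} For $\mu=0$, all the $\psi_k$ are defined and $t_k(0)=t_*+k\pi/\om+o(1)$ for some $t_*$. Lemma \ref{expansion} gives $|\psi_k(0)|=(A'+o(1))e^{-k\pi/\ka}$ with $A'>0$. By Step 1, $|\psi_k(y)|=|\psi_k(0)|(1+O(\e))$ on $I$. Therefore $\e=A'e^{-(j+1/2)\pi/\ka}$ is admissible for every large integer $j$.

If $\e$ is admissible, then $\CD_\mu\cap\p I=\emptyset$ for all small $\mu$. Otherwise \eqref{cross} would have solutions with $|x|=\e$ and $\mu\to0$. Their times $t$ would be bounded, because $U\to0$ as $t\to\infty$, and a limit would give a point of $\CD_0\cap\p I$.

Consequently each connected set $\psi_k(I)$ either misses $I$ or lies in its interior. We keep only the branches of the second kind. They satisfy $P_\mu\circ\psi_k=\mathrm{id}$, and they are local diffeomorphisms, since $\p_tV\neq0$ means that $\nu_\mu$ is transverse to the sliding flow. Their images are disjoint, since $x$ determines $y$ and $t$. By \eqref{sum}, the map
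\[
(k_1,k_2,\ldots)\longmapsto\bigcap_{m\geq1}\psi_{k_1}\circ\cdots\circ\psi_{k_m}(I)
\]
is a continuous bijection onto a uniformly expanding set, and it intertwines the shift with $P_\mu$. For $\mu\neq0$ there are finitely many branches. For $\mu=0$ there are infinitely many, their images form $\CD_0$, and they accumulate only at $0\notin\CD_0$. In both cases each image is open in the union of all of them, so the inverse of this bijection is continuous. This proves $(a)$.

\smallskip
\noindent{\it Step 3: the curve of fixed points.} Put $y=x$ in \eqref{cross} and regard $(x,\mu)$ as the unknown, as is done for smooth flows in \cite{GKN,GSp}. The functions $U$ and $V$ are $O(e^{-\la't})$ with all derivatives. So, for $t\geq T_0$, there is a unique solution $(\hat x(t),M(t))$ in a fixed neighborhood of the origin. It is smooth in $t$, and it is $O(e^{-\la't})$ with all derivatives. Then $V(t,\hat x(t),M(t))-V(t,0,0)=O(e^{-2\la't})$, and hence
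\[
M(t)=\re\big(B(0,0)e^{-(\la+i\om)t}\big)+O(e^{-\beta t}),
\]
again with all derivatives. It follows that the zeros of $M$ are simple and that its critical points $\tau_k=\tau_*+k\pi/\om+o(1)$ are nondegenerate. With a suitable indexing, $\mu_k=M(\tau_k)$ has the form stated in $(b)$.

The number $N_1(\mu)$ is the number of $t\geq T_0$ with $M(t)=\mu$ and $\hat x(t)\in I$. We may assume $M(T_0)\neq0$. Take $k_0$ such that $\hat x(t)\in I$ for $t\geq\tau_{k_0}$. At the zeros of $M$ we have $\hat x(t)\notin\p I$, by admissibility. So $[T_0,\tau_{k_0}]$ contributes a constant number of solutions for small $\mu$. On each $[\tau_k,\tau_{k+1}]$, $k\geq k_0$, the function $M$ runs monotonically from $\mu_k$ to $\mu_{k+1}$. This gives the formula for $N_1$. Since $\mu_{k+2}/\mu_k\to e^{-2\pi/\ka}$ and $\log|\mu_k|=-k\pi/\ka+O(1)$, it also gives \eqref{loglaw}.

Now let $G$ be a small neighborhood of $\G$ and let $\mu$ be small. Points of $G\cap\Sigma^s$ tend to $p_\mu$ under the backward sliding flow, so $G$ contains no closed orbit of $\widetilde Z_\mu$. Also $G\cap\p\Sigma^s\subset q_\mu(I)$. Hence every sliding periodic orbit in $G$ comes from a cycle of $P_\mu$. Conversely, for a small admissible $\e'$ and small $\mu$, all cycles of the return map of $\{|x|\leq\e'\}$ give orbits in $G$. The count in $G$ thus lies between two counts that satisfy \eqref{loglaw}. This proves $(b)$.

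\smallskip
\noindent{\it Step 4: the remaining fixed points.} Each branch kept in Step 2 has exactly one fixed point. Any other fixed point has its time $t$ in $[s_{k-1},s_{k+1}]$, where $k$ is exceptional, and there $V/V_k\geq1-3\eta$. For $\eta$ and $\e$ small, this forces $|t-s_k(0,\mu)|<\pi/(4\om)$. This interval contains at most one critical point of $M$, and so at most two solutions of $M(t)=\mu$. Together with Step 2, this proves $(c)$.\qed

\subsection{Proof of Theorem \ref{tB}}\label{pB}

From now on $n=3$. Unless stated otherwise, the constants $C$ and those implicit in $O(\cdot)$ and $\asymp$ do not depend on $\e$.

Put $\ka(\mu)=\om(\mu)/\la(\mu)$ and scale $\mathbf e$ so that $\zeta_0(q)=1$. By Lemma \ref{expansion}, the function $\ka(\mu)\log|\zeta_\mu|-\arg\zeta_\mu$, taken modulo $2\pi$, is a regular first integral of the sliding flow away from $p_\mu$. Since $\ell_\mu$ is transverse to the flow, this function is a coordinate on $\ell_\mu$ near $q$. We let $q_\mu(x)$ be the point where it equals $x$. Set
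\[
w(x,\mu)=\zeta_\mu(\theta_\mu(x)),\qquad F(x,\mu)=\ka(\mu)\log|w|-\arg w.
\]
As $|w|$ is small, $F(x,\mu)\equiv y$ modulo $2\pi$ means that $w=e^{-\alpha t}\zeta_\mu(q_\mu(y))$ for some $t>0$. Since $\zeta_\mu$ is injective, we obtain, for $x,y\in I$,
\begin{equation}\label{PF}
P_\mu(x)=y\quad\Longleftrightarrow\quad F(x,\mu)\equiv y\pmod{2\pi}.
\end{equation}

We have $\theta_\mu(x)-p_\mu=(x-x_\mu,\mu)$, so $w$ is a local diffeomorphism of the $(x,\mu)$-plane with $w(0,0)=0$. Thus $|w|\asymp\rho:=|x|+|\mu|$, and on each side $\pm\mu>0$ we can fix a bounded smooth branch of $\arg w$. Next,
\[
F_x=|w|^{-2}\re\big((\ka(\mu)+i)\,w_x\overline w\big).
\]
The real part on the right is smooth, vanishes at the origin, and has $x$-derivative $\ka|w_x|^2>0$ there. It therefore equals $(x-c(\mu))H(x,\mu)$, where $c$ and $H$ are smooth, $c(0)=0$ and $H>0$. With $g=H/|w|^2$, we get
\begin{equation}\label{est}
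\begin{gathered}
F=\ka\log\rho+O(1),\qquad F_\mu=O(\rho^{-1}),\\
F_x=(x-c(\mu))\,g,\qquad g\asymp\rho^{-2},\qquad D^jg=O(\rho^{-2-j}).
\end{gathered}
\end{equation}

Fix $\mu\neq0$. By \eqref{PF} and \eqref{est}, the only possible critical point of $P_\mu$ is $c=c(\mu)$, and $\CD_\mu$ is a finite union of compact intervals. These lie in the interior of $I$. Their endpoints are mapped to $\p I$, which misses $\CD_\mu$. Hence $\Lambda_\mu$ is a compact subset of the interior of $\CD_\mu$.

\smallskip
\noindent{\it Proof of $(a)$.} We first make the Schwarzian derivative $S$ negative by a change of coordinate (compare \cite{GSS} for unimodal maps). With $d=x-c\neq0$, \eqref{est} gives
\[
SF=(\log|F_x|)_{xx}-\tfrac12\big((\log|F_x|)_x\big)^2\leq-d^{-2}+Cg.
\]
Let $b=C^2/2$. Then $\frac12d^{-2}+bF_x^2\geq\sqrt{2b}\,g=Cg$. So, for small $\e$,
\[
SF-bF_x^2+b\leq-\tfrac12d^{-2}+b<0.
\]
The function $\chi(x)=e^{\sqrt{2b}\,x}$ has $S\chi=-b$. By the chain rule for $S$, the left-hand side above equals $S(\chi\circ P_\mu\circ\chi^{-1})(\chi(x))\,\chi'(x)^2$. Thus, in the coordinate $\chi$, all iterates of $P_\mu$ have negative Schwarzian derivative away from their critical points.

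We now use Singer's argument \cite{Si} in this coordinate. Let $x_*$ be a point of period $m$ that is not repelling, and let $f=P_\mu^{2m}$, so that $0\leq f'(x_*)\leq1$. If $f'(x_*)=0$, then $c$ belongs to the cycle. Otherwise, let $J\ni x_*$ be the largest open interval on which $f$ is defined and $f'>0$. Since $Sf<0$, the function $f'$ has no local minimum in $J$. Hence $f'<1$ between $x_*$ and one endpoint $x'$ of $J$. The domain of $f$ is closed, so it contains $x'$, and $f^j(x')\to x_*$. Then $x'\in\Lambda_\mu$, so $f$ is defined near $x'$, and maximality gives $f'(x')=0$. Thus the orbit of $x'$ contains $c$, and the orbit of $c$ converges to the cycle of $x_*$. It cannot converge to two different cycles.

\smallskip
\noindent{\it Proof of $(b)$.} A component of $\CD_\mu$ that does not contain $c$ is mapped onto $I$, so it contains a fixed point. Hence $P_\mu$ has at most $N_1+2$ intervals of monotonicity, and $P_\mu^m$ has at most $(N_1+2)^m$. In such an interval, any two repelling fixed points of $P_\mu^m$ are separated by one that is not repelling. By $(a)$, there are at most $m$ points of the latter kind in total. Therefore
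\[
mN_m\leq(N_1+2)^m+2m\leq(N_1+4)^m.
\]
The full shift on $s\geq2$ symbols has at least $s^m-s^{m-1}\geq(s-1)^m$ points of least period $m$. So the lower bound follows from Theorem \ref{tA}$(c)$.

\smallskip
\noindent{\it Proof of $(c)$.} If $c\notin\Lambda_\mu$, then all cycles are repelling by $(a)$. Extend $P_\mu$ to a smooth self-map of a larger interval. By Ma\~n\'e's Theorem \cite{Ma}, a compact forward invariant set of a $C^2$ interval map is uniformly expanding if it contains no critical point and all its cycles are repelling. Such a set has zero Lebesgue measure \cite[Chapter III, Theorem 2.6]{MS}.\qed

\subsection{Proof of Theorem \ref{tC}}\label{pC}

By Theorem \ref{tB}$(c)$, $\CE=\{\mu\neq0:c(\mu)\in\Lambda_\mu\}$. Let $v(\mu)=F(c(\mu),\mu)$. The quotient $w(c(\mu),\mu)/\mu$ is smooth and nonzero at $\mu=0$. Hence, as $\mu\to0$,
\begin{equation}\label{v}
\mu v'(\mu)\to\ka,\qquad v^{(j)}(\mu)=O(|\mu|^{-j})\ \ (j\geq1),\qquad \mu^2g(c(\mu),\mu)\to g_0>0.
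\end{equation}
Near $0$, the set $\{\mu:c(\mu)\in\CD_\mu\}$ is therefore a union of disjoint compact intervals, which we call {\it windows}. They cover $\CE$ near $0$. The function $\g_0(\mu)=P_\mu(c(\mu))$ maps each window diffeomorphically onto $I$. The ratio between consecutive zeros of $\g_0$ on the same side of $0$ tends to $e^{-2\pi/\ka}$.

We now locate $\mu_k$. We have $M'(\tau_k)=0$. Differentiating \eqref{cross} shows that $\hat x'(\tau_k)\neq0$, since $\p_t(U,V)\neq0$. Differentiating \eqref{PF} then gives $F_x=1$ at $(\hat x(\tau_k),\mu_k)$. By \eqref{est}, $\hat x(\tau_k)-c(\mu_k)=O(\mu_k^2)$, and so $v(\mu_k)\equiv\hat x(\tau_k)+O(\mu_k^2)$ modulo $2\pi$. Thus, for large $k$, the parameter $\mu_k$ lies in a window $W_k$, and $\g_0(\mu_k)\to0$. Since $\mu_{k+2}/\mu_k\to e^{-2\pi/\ka}$, the $W_k$ are distinct and include all windows near $0$. By \eqref{v},
\begin{equation}\label{ratio}
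\mu/\mu_k=e^{\g_0(\mu)/\ka}+o(1)\quad\text{uniformly for }\mu\in W_k.
\end{equation}

Let $\Omega$ be the set of $y\in I$ such that $P_0^m(y)=0$ for some $m=m(y)\geq0$. This $m$ is unique, because $0\notin\CD_0$. The points of $\Omega$ correspond to the homoclinic loops of $Z_0$ that follow $\G$ one or more times. Put $D_y=(P_0^m)'(y)$ and
\begin{equation}\label{K}
K_y=\frac{2e^{3y/\ka}}{\ka g_0D_y^2},\qquad K=\sum_{y\in\Omega}K_y.
\end{equation}
By \eqref{sum}, $\sum_{m(y)=m}|D_y|^{-1}\leq2^{-m}$. So $|D_y|\geq1$ and $0<K<\infty$.

The proof uses three lemmas. The first attaches a copy of the quadratic family to each point of $\Omega$. Rescalings of this type are classical for periodic windows \cite{YGOT} and homoclinic tangencies \cite{PT}.

\begin{lemma}\label{rescale}
Let $y\in\Omega$ and $m=m(y)$. For large $k$ there is $\bar\mu=\bar\mu_k\in W_k$, with $\bar\mu_k/\mu_k\to e^{y/\ka}$, such that the substitution
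\begin{equation}\label{subst}
\mu=\bar\mu-\frac{2\bar\mu^3}{\ka g_0D_y^2}\,a,\qquad x=c(\mu)-\frac{2\bar\mu^2}{g_0D_y}\,z
\end{equation}
turns $P_\mu^{m+1}$ into a map $f_{k,a}(z)$ that converges to $Q_a(z)$, with all derivatives, on compact sets of the $(a,z)$-plane. Moreover, $|d\mu/da|=(K_y+o(1))|\mu_k|^3$.
\end{lemma}

\begin{proof}
The points $P_0^j(y)$, $0\leq j\leq m$, are interior to $I$, and they are nonzero for $j<m$. So $\Pi(x,\mu)=P_\mu^m(x)$ is defined and smooth on a full neighborhood of $(y,0)$. Let $\hat y(\mu)$ be the smooth solution of $\Pi(\hat y,\mu)=c(\mu)$ with $\hat y(0)=y$. Let $\bar\mu$ be the unique solution of $\g_0=\hat y$ in $W_k$. Its asymptotics follow from \eqref{ratio}.

Put $\mu=\bar\mu+\bar\mu^3\tau$ and $x=c(\mu)+\bar\mu^2\xi$. The following limits hold with all derivatives on compact sets of $(\tau,\xi)$. By \eqref{v},
\[
\bar\mu^{-2}\big(\g_0(\mu)-\hat y(\mu)\big)\to\ka\tau.
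\]
By \eqref{est}, every derivative of positive order of $\bar\mu^2g(c(\mu)+\bar\mu^2\xi,\mu)$ in $(\tau,\xi)$ is $O(|\bar\mu|)$. So this function tends to $g_0$, and
\[
\bar\mu^{-2}\big(F(x,\mu)-v(\mu)\big)=\int_0^\xi s\,\bar\mu^2g(c(\mu)+\bar\mu^2s,\mu)\,ds\to\frac{g_0\xi^2}2.
\]
Hence $P_\mu(x)$ is defined, and $\Delta=P_\mu(x)-\hat y(\mu)$ satisfies $\bar\mu^{-2}\Delta\to\ka\tau+g_0\xi^2/2$. Finally,
\[
\frac{P_\mu^{m+1}(x)-c(\mu)}{\bar\mu^2}=\frac{\Delta}{\bar\mu^2}\int_0^1\Pi_x(\hat y+s\Delta,\mu)\,ds\to D_y\Big(\ka\tau+\frac{g_0\xi^2}2\Big).
\]
In the variables $z=-g_0D_y\xi/2$ and $a=-\ka g_0D_y^2\tau/2$, the limit map is $a-z^2$.
\end{proof}

The second lemma will show that these copies account for almost all of $\CE$. It is a parameter exclusion estimate in the spirit of \cite{BC,J}. Write $\de=|\mu_k|$. A {\it curve of weight} $r\in(0,1]$ is a $C^1$ map $\g:J\to I$, defined on an interval $J\subset W_k$, such that
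\[
|\g'|\geq\frac{\ka}{2\de r}.
\]
By \eqref{ratio}, $2/3\leq\mu/\mu_k\leq3/2$ on $W_k$ for $\e$ small and $k$ large. So $\g_0$ is a curve of weight $1$.

\begin{lemma}\label{exclusion}
Let $0<\eta\leq\e$. For all large $k$, every curve $\g:J\to I$ of weight $r$ has the following properties.
\begin{itemize}
\item[$(i)$] The set of $\mu\in J$ with $\g(\mu)\in\CD_\mu$ and $|\g(\mu)-c(\mu)|\geq\de^2/\eta$ is a finite union of intervals. On each of them $\mu\mapsto P_\mu(\g(\mu))$ is a curve, and the weights can be chosen with sum at most $r/2$. The intervals on which $|\g|\leq\eta$ somewhere have total weight at most $C\eta r$.
\item[$(ii)$] $\Leb\{\mu\in J:\g(\mu)\in\Lambda_\mu\}\leq Cr\de^3/\e$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d=\g-c$. Since $c'$ is bounded, $|d'|\geq\ka/(4\de r)$ for large $k$. So $\{|d|<\de^2/\eta\}$ is an interval of length at most $8r\de^3/(\ka\eta)$, and its complement in $J$ consists of at most two intervals. On these, \eqref{est} gives, along the curve,
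\[
|F_x|^{-1}\leq C\rho^2/|d|\leq C\big(|d|+\de^2/|d|\big)\leq C\e,\qquad |F_\mu|\leq C/\de.
\]
For small $\e$, the function $\Phi(\mu)=F(\g(\mu),\mu)$ thus satisfies $|\Phi'|\geq\frac12|F_x\g'|$. It is therefore monotone on each of the two intervals. For each integer $j$, the condition $\Phi+2\pi j\in I$ cuts out at most one subinterval from each of them. There $P_\mu(\g(\mu))=\Phi+2\pi j$ is a curve of weight $2r\sup|F_x|^{-1}$.

By \eqref{est}, on such a subinterval $\rho\asymp\rho_j:=e^{-2\pi j/\ka}$. In particular, $\de/C\leq\rho_j\leq C\e$. If $\rho_j/\de$ exceeds a large constant, then $|d|\asymp\rho_j$ and the weight is at most $Cr\rho_j$. The number of other indices is bounded, and for them $\rho^2/|d|\leq C\eta$, so the weight is at most $Cr\eta$. Summing a geometric series, the total weight is at most $Cr\e\leq r/2$. If $|\g|\leq\eta$ somewhere on the subinterval, then $\rho_j\leq C\eta$ for large $k$, and the sum over these indices is at most $Cr\eta$. This proves $(i)$.

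For fixed $k$, let $\Xi$ be the supremum of $r^{-1}\Leb\{\mu\in J:\g(\mu)\in\Lambda_\mu\}$ over all curves and weights. It is finite, since $\Leb(J)\leq4\e\de r/\ka$. Applying the above with $\eta=\e$ gives $\Xi\leq8\de^3/(\ka\e)+\Xi/2$, which proves $(ii)$.
\end{proof}

The third lemma compares a family close to $Q_a$ with $Q_a$ itself. Let $\CC_Q$ be the set of $a\in(-1/4,2)$ for which $|(Q_a^j)'(a)|$ grows exponentially. We use two known results.
\begin{itemize}
\item[{\bf (Q1)}] For almost every $a\in(-1/4,2)$, either $Q_a$ has a hyperbolic attracting cycle or $a\in\CC_Q$ (Avila and Moreira \cite{AM}, building on Lyubich \cite{Ly}). Thus $\Leb(\CC_Q)=9/4-\sigma$.
\item[{\bf (Q2)}] Let $f_a$ be a smooth family of self-maps of a compact interval. Suppose that $f=f_{a_*}$ has no attracting or neutral cycle and has a single critical point $z_*$, which is interior and nondegenerate. Suppose also that
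\[
\sum_{j\geq0}\frac1{|(f^j)'(f(z_*))|}<\infty\qquad\text{and}\qquad\sum_{j\geq0}\frac{\p_af_a|_{a=a_*}(f^j(z_*))}{(f^j)'(f(z_*))}\neq0.
\]
Then $a_*$ is a Lebesgue density point of the set of $a$ for which the derivative along the orbit of the critical value of $f_a$ grows exponentially (Gao and Shen \cite[Main Theorem]{GS}). For the family $Q_a$, the second condition follows from the first (Levin \cite{Le}, Avila \cite{Av}).
\end{itemize}

\begin{lemma}\label{quadratic}
Let $f_{k,a}(z)\to Q_a(z)$, with all derivatives, on compact sets. Let $\CS_k$ be the set of $a\in(-1/4,2)$ for which $f_{k,a}$ has a hyperbolic attracting cycle, and $\CC_k$ the set of those for which it restricts to a Collet--Eckmann map. Then
\[
\liminf_{k\to\infty}\Leb(\CS_k)\geq\sigma,\qquad\liminf_{k\to\infty}\Leb(\CC_k)\geq\frac94-\sigma.
\]
\end{lemma}

\begin{proof}
Hyperbolic cycles persist, so the first inequality follows from Fatou's Lemma.

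Fix $a_*\in\CC_Q$ and $\eta\in(0,1/2)$. The map $Q_{a_*}$ has no attracting or neutral cycle, since such a cycle would attract $0$. In particular $a_*\in(0,2)$, so there is $R$ with $R^2-R<a_*<R$. Then $Q_{a_*}$ maps $[-R,R]$ into its interior. We claim that, for all small $s>0$,
\begin{equation}\label{claim}
\liminf_{k\to\infty}\Leb\big(\CC_k\cap[a_*,a_*+s]\big)\geq(1-2\eta)s.
\end{equation}

Suppose that \eqref{claim} fails along a sequence $s_j\to0$, which we may take with $s_{j+1}<\eta s_j/4$. Choose smooth functions $\chi_j$, equal to $1$ on $[a_*+\eta s_j,a_*+s_j]$ and supported in $(a_*+\eta s_j/2,a_*+2s_j)$. The supports are disjoint. Choose $k_j$ with
\begin{equation}\label{bad}
\Leb\big(\CC_{k_j}\cap[a_*,a_*+s_j]\big)<(1-2\eta)s_j,
\end{equation}
and so large that $\chi_j(a)(f_{k_j,a}-Q_a)$ has $C^j$ norm at most $2^{-j}$ on $\R\times[-R,R]$. Then
\[
f_a=Q_a+\sum_j\chi_j(a)\,(f_{k_j,a}-Q_a)
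\]
is a smooth family, and it maps $[-R,R]$ into its interior for $a$ near $a_*$. At $a=a_*$ it agrees with $Q_a$, and so does its derivative in $a$. By {\bf (Q2)}, $f_a$ is a Collet--Eckmann map for all $a\in[a_*,a_*+s_j]$ outside a set of measure $o(s_j)$. But $f_a=f_{k_j,a}$ for $a\in[a_*+\eta s_j,a_*+s_j]$. This contradicts \eqref{bad} and proves the claim.

The intervals that satisfy \eqref{claim} form a Vitali cover of $\CC_Q$. So finitely many disjoint ones have total length at least $\Leb(\CC_Q)-\eta$. Add the inequalities \eqref{claim} for these intervals, let $\eta\to0$, and use {\bf (Q1)}.
\end{proof}

We can now prove the theorem.

\smallskip
\noindent{\it Step 1: lower bounds.} Take finitely many points $y\in\Omega$. The images of $(-1/4,2)$ under the corresponding maps $a\mapsto\mu$ in \eqref{subst} lie in $W_k$ for large $k$. They are disjoint, because the limits $e^{y/\ka}$ are distinct. Apply Lemmas \ref{rescale} and \ref{quadratic} to each of them, and let the finite set exhaust $\Omega$. This gives
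\begin{equation}\label{lower}
\liminf_{k\to\infty}\frac{\Leb(\CS\cap W_k)}{|\mu_k|^3}\geq\sigma K,\qquad
\liminf_{k\to\infty}\frac{\Leb(\CC\cap W_k)}{|\mu_k|^3}\geq\Big(\frac94-\sigma\Big)K.
\end{equation}

\smallskip
\noindent{\it Step 2: the upper bound near one copy.} Fix $y\in\Omega$ and $R>2$, and let $\mu$ depend on $a$ as in \eqref{subst}. We show that
\begin{equation}\label{one}
\limsup_{k\to\infty}\Leb\{a\in[-R,R]:\mu\in\CE\}\leq\frac94.
\end{equation}
Let $J'$ be a compact interval disjoint from $[-1/4,2]$. Put $z_j(a)=Q_a^j(0)$, so that $z_1'=1$ and $z_{j+1}'=1-2z_jz_j'$. If $a>2$, then $|z_j|\geq2$ for $j\geq1$, and so $|z_j'|\geq3^{j-1}$. If $a<-1/4$, then $z_{j+1}\leq z_j+a+1/4$. In this case $z_j$ decreases to $-\infty$ and $z_j'\geq1$, so $z_{j+1}'\geq2|z_j|$. In both cases $|z_j'|\to\infty$ uniformly on $J'$.

Given $T>1$, fix $j$ with $|z_j'|\geq2T$ on $J'$. For large $k$ and $a\in J'$, the point $P_\mu^{j(m(y)+1)}(c(\mu))$ is defined, and its derivative in $\mu$ is
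\[
c'(\mu)+\frac{\ka D_y}{\bar\mu}\,\p_a\big(f_{k,a}^j(0)\big).
\]
So it is a curve of weight $1/T$. By Lemma \ref{exclusion}$(ii)$, the set $\{a\in J':\mu\in\CE\}$ has measure at most $C/(T\e K_y)$ for large $k$. Since $T$ is arbitrary, this measure tends to zero. This proves \eqref{one}.

\smallskip
\noindent{\it Step 3: reduction to finitely many copies.} Fix $\eta\in(0,\e]$ and an integer $m_0$ with $2^{-m_0}\leq\eta$. Write $\g_j(\mu)=P_\mu^{j+1}(c(\mu))$. Apply Lemma \ref{exclusion}$(i)$ to $\g_0$. Set aside the resulting intervals on which $|\g_0|\leq\eta$ somewhere, and apply the lemma to $\g_1$ on each of the others. Continue in this way for $m_0$ generations. The curves of generation $j$ have total weight at most $2^{-j}$. So the curves set aside, together with those of generation $m_0$, have total weight at most $C\eta$. By Lemma \ref{exclusion}$(ii)$, their domains meet $\CE$ in a set of measure at most $C\eta\de^3/\e$.

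Every other $\mu\in\CE\cap W_k$ satisfies, for some $m<m_0$,
\begin{equation}\label{close}
|\g_j(\mu)|>\eta\quad(0\leq j<m),\qquad|\g_m(\mu)-c(\mu)|<\de^2/\eta.
\end{equation}
Let $\Omega_\eta$ be the set of $y\in\Omega$ with $m(y)<m_0$ and $|P_0^j(y)|\geq\eta$ for $0\leq j<m(y)$. It is finite, because only finitely many components of $\CD_0$ meet $\{|x|\geq\eta\}$. The function $F$, modulo $2\pi$, is continuous away from the origin. Hence, along any sequence of parameters that satisfy \eqref{close} with a fixed $m$ and $k\to\infty$, every limit point of $\g_0(\mu)$ is some $y\in\Omega_\eta$ with $m(y)=m$.

So, for large $k$, the point $\g_0(\mu)$ lies in a neighborhood of such a $y$ on which $|(P_\mu^m)'|\geq1/2$. In the notation of the proof of Lemma \ref{rescale}, \eqref{close} gives $|\g_0(\mu)-\hat y(\mu)|\leq2\de^2/\eta$. Therefore $|\mu-\bar\mu|\leq C\de^3/\eta$. Thus $\mu$ is given by \eqref{subst} with $y\in\Omega_\eta$ and $|a|\leq R$, where $R$ does not depend on $k$. By \eqref{one},
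\[
\limsup_{k\to\infty}\frac{\Leb(\CE\cap W_k)}{|\mu_k|^3}\leq\frac94\sum_{y\in\Omega_\eta}K_y+\frac{C\eta}{\e}.
\]
Letting $\eta\to0$, we see that this upper limit is at most $9K/4$. Since $\CS$ and $\CC$ are disjoint subsets of $\CE$, comparison with \eqref{lower} yields the three limits. The last assertion of the theorem follows from \eqref{ratio} by summing over even or odd $k$.\qed

\section{A piecewise linear example}\label{lm}

We add $n-3$ expanding variables to one of the families of \cite[Section 5]{NT}. In the coordinates $(x,y,z,\xi)\in\R^3\times\R^{n-3}$, let $h=z$ and
\begin{equation}\label{ex}
X=\Big(-1,\ x-1,\ y-\frac38,\ \xi\Big),\qquad Y_\mu=\Big(1,\ 3y+1,\ \mu+\frac38,\ \xi\Big).
\end{equation}

\begin{mtheorem}\label{tD}
For every $n\geq3$, the family \eqref{ex} is a splitting of a nondegenerate sliding Shilnikov orbit, and
\[
N_1(\mu)=\frac{\sqrt{95}}{\pi}\log\frac1{|\mu|}+O(1).
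\]
For $n=3$, stable sliding periodic orbits and chaotic attractors each occur for a set of $\mu\in(-\de,\de)$ of measure comparable to $\de^3$.
\end{mtheorem}

\begin{proof}
The sliding vector field is given by $\dot\xi=\xi$ and
\[
(\dot x,\dot y)=\frac{1}{\mu+\frac34-y}\Big(-y-\mu,\ \big(\mu+\tfrac38\big)(x-1)-\big(y-\tfrac38\big)(3y+1)\Big).
\]
It vanishes at $p_\mu=(3\mu,-\mu,0,0)$. The eigenvalues at $p_0$ are $(1\pm i\sqrt{95})/12$ and, if $n>3$, also $1$. So $\ka=\sqrt{95}$. By \cite[Theorem C]{NT}, for $\mu=0$ the invariant subspace $\{\xi=0\}$ contains a sliding Shilnikov orbit through $p_0$ and $q=(3/2,3/8,0,0)$. The strong unstable manifold lies in $\{x=y=0\}$, so it does not contain $q$.

The trajectory of $X$ through the fold point $(1+s,3/8,0,\xi)$, $s>0$, returns to $\Sigma$ at time $3s$, with $x=1-2s$ and $y=3/8-3s^2/2$. So $\nu_\mu$ is locally the zero set of $\frac38-\frac38(x-1)^2-y$. Its tangent space does not contain the $(x,y)$-plane, which is the eigenplane. At $p_\mu$ this function equals $13\mu/4+O(\mu^2)$, so the family is a splitting. Theorems \ref{tA} and \ref{tC} now apply.
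\end{proof}

\section{Conclusions and further directions}\label{cfd}

Near a broken sliding Shilnikov orbit, the number of $1$-periodic orbits grows like $\log(1/|\mu|)$, at a rate given by the leading eigenvalues (Theorem \ref{tA}). In dimension three the return map has at most one critical point. This limits the number of stable periodic orbits to one (Theorem \ref{tB}) and reduces the measure of the parameters with attractors to a question about the quadratic family (Theorem \ref{tC}).

Some questions remain. Theorem \ref{tC} shows that $\CE\setminus(\CS\cup\CC)$ has measure $o(|\mu_k|^3)$ in $W_k$, and we do not know whether this measure is zero. For $n\geq4$, our arguments give no upper bound for $N_m(\mu)$ when $m\geq2$. Finally, it would be interesting to know how the attractors found here behave under regularization of the Filippov system.

\begin{thebibliography}{99}

\bibitem{Av} A. Avila, Infinitesimal perturbations of rational maps, {\it Nonlinearity} 15 (2002).

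\bibitem{AM} A. Avila and C. G. Moreira, Statistical properties of unimodal maps: the quadratic family, {\it Ann. of Math.} 161 (2005).

\bibitem{BC} M. Benedicks and L. Carleson, On iterations of $1-ax^2$ on $(-1,1)$, {\it Ann. of Math.} 122 (1985).

\bibitem{CNG} T. Carvalho, D. D. Novaes and L. F. Gon\c calves, Sliding Shilnikov connection in Filippov-type predator-prey model, {\it Nonlinear Dynam.} 100 (2020).

\bibitem{CNP1} M. G. C. Cunha, D. D. Novaes and G. Ponce, On the Hausdorff dimension and Cantor set structure of sliding Shilnikov invariant sets, {\it Nonlinearity} 37 (2024), 125023.

\bibitem{CNP2} M. G. C. Cunha, D. D. Novaes and G. Ponce, Infinite-piecewise expanding maps: chaos, ergodicity and invariant-set complexity, arXiv:2608.00398 (2026).

\bibitem{CdS} M. G. C. Cunha and P. R. da Silva, On Bykov cycles in Filippov systems, arXiv:2611.01971 (2026).

\bibitem{F} A. F. Filippov, {\it Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.

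\bibitem{GS} B. Gao and W. Shen, Summability implies Collet--Eckmann almost surely, {\it Ergodic Theory Dynam. Systems} 34 (2014); arXiv:1111.3720.

\bibitem{GKN} P. Gaspard, R. Kapral and G. Nicolis, Bifurcation phenomena near homoclinic systems: a two-parameter analysis, {\it J. Stat. Phys.} 35 (1984).

\bibitem{Gl} P. Glendinning, Shilnikov chaos, Filippov sliding and boundary equilibrium bifurcations, {\it European J. Appl. Math.} 29 (2018).

\bibitem{GSp} P. Glendinning and C. Sparrow, Local and global behavior near homoclinic orbits, {\it J. Stat. Phys.} 35 (1984).

\bibitem{GSS} J. Graczyk, D. Sands and G. \'Swi\c atek, Metric attractors for smooth unimodal maps, {\it Ann. of Math.} 159 (2004).

\bibitem{Ho} A. J. Homburg, Periodic attractors, strange attractors and hyperbolic dynamics near homoclinic orbits to saddle-focus equilibria, {\it Nonlinearity} 15 (2002).

\bibitem{J} M. V. Jakobson, Absolutely continuous invariant measures for one-parameter families of one-dimensional maps, {\it Comm. Math. Phys.} 81 (1981).

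\bibitem{Le} G. Levin, On an analytic approach to the Fatou conjecture, {\it Fund. Math.} 171 (2002).

\bibitem{Ly} M. Lyubich, Almost every real quadratic map is either regular or stochastic, {\it Ann. of Math.} 156 (2002).

\bibitem{Ma} R. Ma\~n\'e, Hyperbolicity, sinks and measure in one dimensional dynamics, {\it Comm. Math. Phys.} 100 (1985); erratum, 112 (1987).

\bibitem{MS} W. de Melo and S. van Strien, {\it One-Dimensional Dynamics}, Springer, 1993.

\bibitem{NPV} D. D. Novaes, G. Ponce and R. Var\~ao, Chaos induced by sliding phenomena in Filippov systems, {\it J. Dynam. Differential Equations} 29 (2017).

\bibitem{NT} D. D. Novaes and M. A. Teixeira, Shilnikov problem in Filippov dynamical systems, {\it Chaos} 29 (2019); arXiv:1504.02425.

\bibitem{NvS} T. Nowicki and S. van Strien, Invariant measures exist under a summability condition for unimodal maps, {\it Invent. Math.} 105 (1991).

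\bibitem{OS} I. M. Ovsyannikov and L. P. Shilnikov, On systems with a saddle-focus homoclinic curve, {\it Mat. Sb.} 130 (1986).

\bibitem{PT} J. Palis and F. Takens, {\it Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press, 1993.

\bibitem{S1} L. P. Shilnikov, A case of the existence of a denumerable set of periodic motions, {\it Soviet Math. Dokl.} 6 (1965).

\bibitem{S3} L. P. Shilnikov, A contribution to the problem of the structure of an extended neighborhood of a rough equilibrium state of saddle-focus type, {\it Math. USSR Sb.} 10 (1970).

\bibitem{Si} D. Singer, Stable orbits and bifurcation of maps of the interval, {\it SIAM J. Appl. Math.} 35 (1978).

\bibitem{YGOT} J. A. Yorke, C. Grebogi, E. Ott and L. Tedeschini-Lalli, Scaling behavior of windows in dissipative dynamical systems, {\it Phys. Rev. Lett.} 54 (1985).

\end{thebibliography}

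\end{document}
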